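\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uN}{\underline{N}}
\newcommand{\fW}{{}^f W}
\newcommand{\Walg}{\mathcal{W}}
\newcommand{\DS}{H_{\mathrm{DS}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Non-noetherian universal affine vertex algebras}
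\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether Hilbert's basis theorem holds for the universal affine vertex algebra $V^k(\lie{g})$ of a simple Lie algebra at a non-critical level, and we answer in the negative.
For $\lie{g}=\lie{sp}_{2n}$ ($n\geq 2$) or $\lie{sl}_4$ and any non-negative integer $k$, the algebra $V^k(\lie{g})$ has an infinite direct sum of irreducible modules as a subquotient.
The same holds at many fractional levels, and for the corresponding principal $W$-algebras.

It follows that these algebras have ideals which are not finitely generated, and that the $C_1$-cofinite $V^k(\lie{g})$-modules do not form an abelian category.
The proof finds infinitely many composition factors in a single layer of the vacuum module, by following a periodic sequence of star operations in the affine Weyl group.
\end{abstract}

\section{Introduction}

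Our aim is to show that the ascending chain condition on ideals fails for some of the most basic vertex operator algebras, namely universal affine vertex algebras and universal principal $W$-algebras.

Let $\lie{g}$ be a complex simple Lie algebra with Coxeter number $h$ and dual Coxeter number $h^\vee$.
For $k\neq -h^\vee$, the universal affine vertex algebra $V^k(\lie{g})$ is a vertex operator algebra freely generated by $\dim\lie{g}$ fields.
Its ideals are its submodules over the affine Lie algebra $\widehat{\lie{g}}$.
Call a vertex algebra \emph{noetherian} if all its ideals are finitely generated.
The Zhu algebra $U(\lie{g})$ and the $C_2$-algebra $S(\lie{g})$ of $V^k(\lie{g})$ are noetherian rings, and the problem is whether $V^k(\lie{g})$ itself is noetherian.
In other words, can every quotient of $V^k(\lie{g})$ be defined by finitely many relations among the currents?

Let us recall what is known.
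The basis theorem fails for commutative vertex algebras, as it does for rings of differential polynomials \cite{Ri50}, but $V^k(\lie{g})$ has trivial center.
If $k+h^\vee\notin\QQ_{\geq 0}$, then $V^k(\lie{g})$ even has finite length \cite{KL93}.
For $\lie{g}=\lie{sl}_2$ it has finite length at every non-critical level (see \cite{MY25}).
At an admissible level, the maximal ideal is generated by one singular vector by a theorem of V.\ Kac and M.\ Wakimoto \cite{KW88}.
Finiteness properties of this kind enter the construction of tensor categories of $\widehat{\lie{g}}$-modules \cite{KL93, CY21, MY25}.

We now give the main results.
Write $k+h^\vee=p/q$ with coprime positive integers $p$ and $q$, and consider the following admissible levels.
\begin{enumerate}
\item[(A)] $\lie{g}=\lie{sl}_4$ and $p\geq 4$.
\item[(B)] $\lie{g}=\lie{so}_{2n+1}$ with $n\geq 2$, $q$ is even and $p\geq 2n$.
\item[(C)] $\lie{g}=\lie{sp}_{2n}$ with $n\geq 2$, $q$ is odd and $p\geq n+1$.
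\end{enumerate}
The cases (A) and (C) contain all non-negative integer levels.
For $\lie{sl}_4$ and $\lie{sp}_4\simeq\lie{so}_5$, every admissible level is covered.
The next two theorems are proved as Theorems \ref{thm:Affine} and \ref{thm:Walgebra}.

\begin{theorem}\label{intro:thm:Affine}
In the cases \textup{(A)}, \textup{(B)} and \textup{(C)}, there are ideals $J\subset I\subset V^k(\lie{g})$ such that $I/J$ is a direct sum of infinitely many pairwise non-isomorphic irreducible modules.
In particular, $V^k(\lie{g})$ is neither noetherian nor artinian.
\end{theorem}

\begin{theorem}\label{intro:thm:Walgebra}
In the cases \textup{(A)} and \textup{(C)}, suppose $q\geq h$.
Then the universal principal $W$-algebra $\Walg^k(\lie{g})$ is neither noetherian nor artinian.
\end{theorem}

The algebra $\Walg^k(\lie{sp}_4)$ is freely generated by the Virasoro field and one field of weight $4$.
So two generators are enough for the failure, whereas the universal Virasoro vertex algebra has length at most two.

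Theorem \ref{intro:thm:Affine} has the following consequences (Corollaries \ref{cor:Quotients} and \ref{cor:C1}).

\begin{corollary}\label{intro:cor}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}.
\begin{enumerate}
\item $V^k(\lie{g})$ has continuum many pairwise non-isomorphic quotients which share the same Zhu algebra and the same $C_2$-algebra, and none of which is defined by finitely many relations.
\item The category of $C_1$-cofinite $V^k(\lie{g})$-modules is not abelian.
\end{enumerate}
\end{corollary}

For any vertex operator algebra, Y.-Z.\ Huang \cite{Hu25} constructed a braided monoidal structure on the category of $C_1$-cofinite modules.
The second assertion shows that this category can lack kernels already for $V^1(\lie{sl}_4)$.

The source of these results is a property of parabolic Kazhdan--Lusztig polynomials.
The module $V^k(\lie{g})$ has a filtration with semisimple layers, whose multiplicities are the coefficients of the antispherical polynomials $n_{e,x}(v)$ of the integral Weyl group.
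We prove the following statement in Theorem \ref{thm:Cubic}.

\begin{theorem}\label{intro:thm:Cubic}
For the affine Weyl groups of type $\widetilde{C}_n$ \textup{(}$n\geq 2$\textup{)} and $\widetilde{A}_3$, the coefficient of $v^3$ in $n_{e,x}$ is positive for infinitely many $x$.
\end{theorem}

The closest earlier result is due to G.\ Lusztig \cite{Lu96}, who discovered that the $W$-graph of type $\widetilde{B}_2=\widetilde{C}_2$ is not locally finite.
Our Proposition \ref{prop:Mu} is a statement of this kind, and we derive it from his identities for strings \cite{Lu85}.
It concerns a Weyl module other than the vacuum module.
To reach the vacuum module we must rule out a cancellation, and we do so in the representation attached to the elements with a unique reduced word, which was introduced in \cite{Lu83}.
The antispherical polynomials in rank two were studied by C.\ Stroppel \cite{St97}, and we claim no novelty for Theorem \ref{intro:thm:Cubic} in type $\widetilde{C}_2$.
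The same polynomials describe tilting modules of quantum groups \cite{So97}, whose tensor ideals are studied in \cite{CEO25}.
We do not classify all the pairs $(\lie{g},k)$ for which $V^k(\lie{g})$ is noetherian.

Here is the plan of the paper.
Section 2 collects the facts on Hecke algebras and vacuum modules that we use.
Section 3 is combinatorial and ends with the proof of Theorem \ref{intro:thm:Cubic}.
In Section 4 we return to vertex algebras and prove the remaining statements above.

\subsection*{Notation and convention}

Lie algebras and vertex algebras are defined over $\CC$.
Isomorphisms of vertex operator algebras preserve the conformal vector.
In the phrase `$C_1$-cofinite module', a module is graded by generalized $L_0$-eigenspaces, which are finite dimensional and bounded below.

For a Coxeter system $(W,S)$, we write $e$ for the identity, $\ell$ for the length, $<$ for the Bruhat order and $R(x)=\{s\in S: xs<x\}$ for the right descent set.
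In words we abbreviate $s_i$ to $i$, so that $0102$ means $s_0s_1s_0s_2$.
Descent sets of explicit words are found by Tits' solution of the word problem: a word is reduced unless braid moves produce two equal adjacent letters, and any two reduced words of an element are connected by braid moves.
For $f\in\ZZ[v,v^{-1}]$, the lowest degree occurring in $f$ is denoted by $\ord f$, with $\ord 0=\infty$.

\section{Preliminary}

This section reviews Kazhdan--Lusztig bases, strings and the filtration of the vacuum module.

\subsection{Antispherical module}

We follow the normalization of \cite{So97}, where the statements below can be found. See also \cite{KL79}.

Let $(W,S)$ be a Coxeter system and $\mathcal{H}$ its Hecke algebra over $\ZZ[v,v^{-1}]$.
It has the standard basis $\{H_x\}$, with $(H_s+v)(H_s-v^{-1})=0$ for $s\in S$.
The Kazhdan--Lusztig basis is $\uH_x=H_x+\sum_{y<x}h_{y,x}H_y$, where $h_{y,x}\in v\ZZ[v]$.
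In particular $\uH_s=H_s+v$.
For $y<x$, let $\mu(y,x)=\mu(x,y)$ be the coefficient of $v$ in $h_{y,x}$, and put $\mu=0$ on all other pairs.
These integers are non-negative, and $\mu(x,xs)=1$ for $s\in S$.
We have
\begin{align}
\uH_x\uH_s=
\begin{cases}
(v+v^{-1})\uH_x & (s\in R(x)),\\
\sum_{z:\,s\in R(z)}\mu(x,z)\uH_z & (s\notin R(x)),
\end{cases}\label{eqn:Mult}
\end{align}
and
\begin{align}
y<x,\quad \mu(y,x)\neq 0,\quad s\in R(x)\setminus R(y)\quad\Longrightarrow\quad x=ys.\label{eqn:Descent}
\end{align}

Fix $s_0\in S$.
Let $W_f$ be the subgroup generated by $S\setminus\{s_0\}$, and $\fW$ the set of all $x$ that are shortest in $W_fx$.
The \emph{antispherical module} $\mathcal{N}$ is the right $\mathcal{H}$-module generated by a vector $N_e$ subject to $N_e\uH_s=0$ for $s\neq s_0$.
It has the two bases $N_x=N_eH_x$ and $\uN_x=N_e\uH_x$ ($x\in\fW$), while $N_e\uH_x=0$ for $x\notin\fW$.
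Define polynomials $n_{y,x}$ and $r_{y,x}$ by
\begin{align*}
\uN_x=\sum_{y\in\fW}n_{y,x}N_y,\qquad N_x=\sum_{y\in\fW}r_{y,x}\uN_y.
\end{align*}
Both matrices are unitriangular, and $n_{y,x}=\sum_{z\in W_f}(-v)^{\ell(z)}h_{zy,x}$.
Hence, for $y<x$ in $\fW$,
\begin{align}
n_{y,x}\equiv\mu(y,x)v,\qquad r_{y,x}\equiv-\mu(y,x)v\pmod{v^2\ZZ[v]}.\label{eqn:FirstOrder}
\end{align}

\subsection{Strings}

Let $s,t\in S$ be such that $st$ has order $m\in\{3,4\}$.
If $R(u)$ contains neither $s$ nor $t$, then each of the sequences $(us,ust,\ldots)$ and $(ut,uts,\ldots)$ with $m-1$ terms is called an \emph{$\{s,t\}$-string}.
An element lies in an $\{s,t\}$-string exactly when its descent set contains one of $s,t$ but not the other.

The following result is due to Kazhdan--Lusztig \cite[Theorem 4.2]{KL79} for $m=3$ and to Lusztig for $m=4$.

\begin{fact}[{\cite[10.4]{Lu85}}]\label{fact:String}
Let $(x_1,\ldots,x_{m-1})$ and $(y_1,\ldots,y_{m-1})$ be $\{s,t\}$-strings.
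Put $a_{ij}=\mu(x_i,y_j)$ if $R(x_i)\cap\{s,t\}=R(y_j)\cap\{s,t\}$, and $a_{ij}=0$ otherwise.
Then $a_{ij}=a_{m-i,m-j}$ for all $i,j$.
If $m=4$, we also have
\begin{align*}
a_{12}=a_{21}=a_{23}=a_{32},\qquad a_{22}=a_{11}+a_{13}.
\end{align*}
\end{fact}

The involution $x_i\mapsto x_{m-i}$ is the \emph{star operation} for $\{s,t\}$.
By Fact \ref{fact:String}, it preserves $\mu$ on pairs having the same descent in $\{s,t\}$.

\subsection{Vacuum module}\label{subsection:Vacuum}

Assume (A), (B) or (C), and put $\kappa=k+h^\vee=p/q$.
Normalize the invariant form of $\lie{g}$ by $(\theta,\theta)=2$, where $\theta$ is the highest root.
The module $V^k(\lie{g})$ has highest weight $\lambda=k\Lambda_0$.
Let $W$ be the integral Weyl group of $\lambda$.
Its simple roots are those of $\lie{g}$ and one more root $\alpha_0$.
We have $\alpha_0=q\delta-\theta$ in the cases (A) and (C), and $\alpha_0=\frac{q}{2}\delta-\theta_s$ in the case (B), where $\theta_s$ is the highest short root \cite{KW08}.
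The value of $\lambda+\widehat{\rho}$ on $\alpha_0^\vee$ is $p-h^\vee+1$ and $p-h+1$, respectively.
Thus $\lambda$ is regular and dominant.

Let $s_0$ be the reflection in $\alpha_0$, so that $W_f$ is the Weyl group of $\lie{g}$.
In the case (A), $W$ has type $\widetilde{A}_3$.
In the cases (B) and (C), it has type $\widetilde{C}_n$, and $s_0$ is an end node of the Coxeter graph.
Write $L(x)$ for the irreducible $\widehat{\lie{g}}$-module with highest weight $x(\lambda+\widehat{\rho})-\widehat{\rho}$.

\begin{fact}[see \cite{SVV14, Fi06}]\label{fact:Filtration}
There is a filtration $V^k(\lie{g})=V^{(0)}\supset V^{(1)}\supset\cdots$ by $\widehat{\lie{g}}$-submodules such that each $V^{(i)}/V^{(i+1)}$ is a direct sum of modules $L(x)$ with $x\in\fW$, and
\begin{align*}
\sum_{i\geq 0}[V^{(i)}/V^{(i+1)}:L(x)]\,v^i=n_{e,x}\qquad(x\in\fW).
\end{align*}
In particular, the coefficients of $n_{e,x}$ are non-negative.
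\end{fact}

\begin{remark}
Fact \ref{fact:Filtration} is the graded form of the character formula of Kashiwara--Tanisaki \cite{KT98}.
The grading is constructed in \cite{SVV14} for integral weights, and by \cite{Fi06} the block of $\lambda$ depends only on $(W,S)$.
One can also read off the statement from Soergel bimodules, as follows.

Since $\lambda$ is dominant, each $L(x)$ has a finitely generated projective cover $P_x$ in category $\mathcal{O}$, and $P_e$ is the Verma module.
By \cite{Fi06}, $\Hom(P_x,P_y)$ is the space of morphisms between the corresponding indecomposable Soergel bimodules, specialized at the origin.
By \cite{EW14}, the algebra $A=\bigoplus_{x,y}\Hom(P_x,P_y)$ is then non-negatively graded, and its degree zero part is spanned by the identity maps.
Now $V^k(\lie{g})$ is the quotient of $P_e$ by the images of all maps from the $P_z$ with $z\notin\fW$.
Hence $\Hom(P_x,V^k(\lie{g}))$ is a specialized morphism space of the antispherical category, and its graded dimension is $n_{e,x}$ by \cite{LW22}.
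The submodule $V^{(i)}$ corresponds to the part of degree at least $i$ in the $A$-module $\bigoplus_x\Hom(P_x,V^k(\lie{g}))$.
\end{remark}

\section{Kazhdan--Lusztig polynomials}

This section proves Theorem \ref{intro:thm:Cubic}.
We label the generators as follows.
In type $\widetilde{C}_n$ they are $0,1,\ldots,n$ along a path, whose two outer edges have $m=4$.
In type $\widetilde{A}_3$ they are indexed by $\ZZ/4\ZZ$ along a cycle.
Set
\begin{align*}
c&=01\cdots(n-1)\,n\,(n-1)\cdots 1, & d&=012010 && \text{in type }\widetilde{C}_n,\\
c&=0123, & d&=0130 && \text{in type }\widetilde{A}_3.
\end{align*}
The element $d$ has exactly two reduced words, and both begin and end with $0$.
So $d\in\fW$ and $R(d)=\{s_0\}$.

Let $i_l$ be the $l$-th letter of the infinite word $ccc\cdots$, and let $x_l$ be the product of its first $l$ letters.
No braid move applies to this word.
Therefore $x_l\in\fW$, $\ell(x_l)=l$ and $R(x_l)=\{s_{i_l}\}$.

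\subsection{Periodicity of leading coefficients}

We look for a sequence of star operations which moves $x_l$ forward along the infinite word but brings $d$ back to itself.
In type $\widetilde{C}_n$, put $t=2\cdots n\cdots 2$, which means $t=s_2$ if $n=2$.
Let $\tau\mapsto\tau'$ be the map of $\{s_2,t\}$ that exchanges $s_2$ and $t$.

\begin{lemma}\label{lem:Excursion}
Let $W$ be of type $\widetilde{C}_n$, and let $u,w\in W$ have no right descent among $s_2,\ldots,s_n$.
Then $\mu(us_2,w\tau)=\mu(ut,w\tau')$ for $\tau\in\{s_2,t\}$.
\end{lemma}

\begin{proof}
There is nothing to prove for $n=2$.
For $n\geq 3$, apply successively the star operations for
\begin{align*}
\{2,3\},\ \ldots,\ \{n-2,n-1\},\ \{n-1,n\},\ \{n-2,n-1\},\ \ldots,\ \{2,3\}.
\end{align*}
If $n=3$, this list consists of $\{2,3\}$ alone.
The middle operation has $m=4$, and the others have $m=3$.
They move $us_2$ along the path
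\begin{align*}
u2\mapsto u23\mapsto\cdots\mapsto u2\cdots(n-1)\mapsto u2\cdots(n-1)\,n\,(n-1)\mapsto\cdots\mapsto ut,
\end{align*}
and likewise $ws_2$ to $wt$.
The list is a palindrome of involutions, so it moves $wt$ to $ws_2$ along the reversed path.
Each element on these paths has exactly one descent among $s_2,\ldots,s_n$.
In either direction these descents are $2,\ldots,n-1,n-1,\ldots,2$.
Hence Fact \ref{fact:String} applies at every step.
\end{proof}

\begin{proposition}\label{prop:Mu}
In both types, $\mu(c^{2j}s_0,d)=1$ for every $j\geq 0$.
\end{proposition}

\begin{proof}
We begin with type $\widetilde{A}_3$.
The star operations for $\{0,1\}$, $\{1,2\}$, $\{2,3\}$ and $\{3,0\}$, in this order, give
\begin{align*}
(c^j0,\ 0310)\mapsto(c^j01,\ 031)\mapsto(c^j012,\ 0132)\mapsto(c^j0123,\ 013)\mapsto(c^{j+1}0,\ 0130).
\end{align*}
Here we used $13=31$, which also shows $0310=d$.
At each step the two elements have the same descent in the pair concerned.
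So $\mu$ takes the same value on all these pairs, for all $j\geq 0$.
The value is $\mu(01,013)=1$.

Next let $W$ be of type $\widetilde{C}_n$.
Let $j\geq 0$ and $\tau\in\{s_2,t\}$.
We claim that
\begin{align}
\mu(c^j01t,\ 010\tau)&=\mu(c^{j+1},\ 010\tau1),\label{eqn:Step1}\\
\mu(c^{j+1},\ 010\tau1)&=\mu(c^{j+1}0,\ 010\tau10)=\mu(c^{j+1}01,\ 010\tau1),\label{eqn:Step2}\\
\mu(c^{j}01,\ 010\tau1)&=\mu(c^{j}012,\ 010\tau).\label{eqn:Step3}
\end{align}
The elements $010\tau$ and $010\tau1$ are the first two terms of a $\{1,2\}$-string.
The same is true of $c^j01$ and $c^j012$.
Thus \eqref{eqn:Step3} is the identity $a_{12}=a_{21}$ of Fact \ref{fact:String}.
The elements $c^j01t$ and $c^{j+1}=c^j01t1$ are the first and second terms of a $\{1,2\}$-string if $n\geq 3$, and the second and third terms if $n=2$.
Accordingly, \eqref{eqn:Step1} is $a_{11}=a_{22}$ or $a_{21}=a_{32}$.
Finally, $\tau$ commutes with $s_0$, and $R(c^j01t)=R(01\tau)=\{s_2\}$.
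So \eqref{eqn:Step2} is $a_{12}=a_{23}=a_{32}$ for the $\{0,1\}$-strings
\begin{align*}
(c^{j+1},\ c^{j+1}0,\ c^{j+1}01)\quad\text{and}\quad(01\tau0,\ 01\tau01,\ 01\tau010).
\end{align*}
The claim follows.

Put $F_j(\tau)=\mu(c^j012,\ 010\tau)$.
Lemma \ref{lem:Excursion} with $u=c^j01$ and $w=010$ gives $F_j(\tau')=\mu(c^j01t,\ 010\tau)$.
Combining this with \eqref{eqn:Step1}, \eqref{eqn:Step2}, and \eqref{eqn:Step3} for $j+1$, we obtain
\begin{align*}
F_j(\tau')=\mu(c^{j+1}0,\ 01\tau010)=F_{j+1}(\tau).
\end{align*}
Since $F_0(s_2)=\mu(012,0120)=1$, we get $\mu(c^{2j}0,d)=F_{2j}(s_2)=1$ for all $j\geq 1$.

The case $j=0$ remains.
Consider the $\{0,1\}$-strings $(0,01,010)$ and $(0120,01201,d)$.
By \eqref{eqn:Step3}, we have $a_{22}=F_0(s_2)=1$.
By \eqref{eqn:Descent} with $s=s_2$, we have $a_{11}=\mu(0,0120)=0$.
Hence $\mu(s_0,d)=a_{13}=a_{22}-a_{11}=1$.
\end{proof}

\begin{corollary}\label{cor:Quadratic}
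The coefficient of $v^2$ in $n_{e,d}$ is $1$.
\end{corollary}

\begin{proof}
Compare the coefficients of $N_e$ in $\uN_d\uH_{s_0}=(v+v^{-1})\uN_d$.
This gives $vn_{e,d}+n_{s_0,d}=(v+v^{-1})n_{e,d}$, that is, $n_{e,d}=vn_{s_0,d}$.
Now use \eqref{eqn:FirstOrder} and $\mu(s_0,d)=1$.
\end{proof}

\subsection{Inverse polynomials}

Our next goal is a lower bound for $\ord r_{s_0,x_l}$.
This polynomial can be computed in a small quotient of $\mathcal{N}$.

\begin{definition}
An element $z\neq e$ of $W$ is \emph{rigid} if it has only one reduced word.
Let $\mathcal{N}'\subset\mathcal{N}$ be the span of the $\uN_z$ for which $z\in\fW$ is neither rigid nor $e$.
\end{definition}

Write $\xi=-v$.
The following lemma goes back to \cite{Lu83}, and we include the short proof.

\begin{lemma}\label{lem:Rigid}
$\mathcal{N}'$ is a submodule of $\mathcal{N}$.
If $z\in\fW$ is rigid or $e$, the image $[z]$ of $\uN_z$ in $\mathcal{N}/\mathcal{N}'$ satisfies
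\begin{align*}
[z]H_s=
\begin{cases}
-\xi^{-1}[z] & (s\in R(z)),\\
\xi[z]+\sum_{z'}[z'] & (s\notin R(z)).
\end{cases}
\end{align*}
The sum runs over all rigid $z'\in\fW$ with $R(z')=\{s\}$ and $z^{-1}z'\in S$.
\end{lemma}

\begin{proof}
Let $z\in\fW$ be arbitrary and $s\notin R(z)$.
By \eqref{eqn:Mult}, $\uN_e$ does not occur in $\uN_z\uH_s$.
Suppose that $\uN_{z'}$ occurs, with $z'$ rigid.
Then $R(z')=\{s\}$ and $\mu(z,z')\neq 0$.

If $z<z'$, then $z'=zs$ by \eqref{eqn:Descent}, and so $z$ is rigid or $e$.
If $z'<z$, take $s'\in R(z)$.
Then $s'\neq s$, and $z=z's'$ by \eqref{eqn:Descent}.
A braid move on this reduced word of $z$ would have to involve the last letter.
It would produce a word ending in $s$, contrary to $s\notin R(z)$.
Hence $z$ is rigid in this case too.
This shows that $\mathcal{N}'$ is a submodule.
The formula follows from \eqref{eqn:Mult} and $H_s=\uH_s+\xi$.
\end{proof}

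\begin{proposition}\label{prop:Inverse}
For every $l\geq 1$, we have $r_{e,x_l}=\xi^l$ and $\ord r_{s_0,x_l}\geq(l-1)/2$.
\end{proposition}

\begin{proof}
Let $u_l$ be the image of $N_{x_l}$ in $\mathcal{N}/\mathcal{N}'$.
Then $u_1=[s_0]+\xi[e]$ and $u_l=u_{l-1}H_{i_l}$.
The two polynomials are the coefficients of $[e]$ and $[s_0]$ in $u_l$.
The first assertion is immediate from Lemma \ref{lem:Rigid}.

Suppose that $W$ has type $\widetilde{C}_n$.
The rigid elements of $\fW$ are the $x_l$ and $010$.
For $a\in\{[0],[010]\}$, let $\overline{a}$ be the other element of this set, and put
\begin{align*}
G_r(a)=\xi^{r-1}a+\sum_{b=2}^{r}\xi^{r-b}[x_b]\qquad(r\geq 1).
\end{align*}
For $r\geq 2$, we have
\begin{align}
G_{r-1}(a)H_{i_r}=
\begin{cases}
G_r(a) & (i_r\neq 0),\\
G_r(a)+\xi^{r-3}G_1(\overline{a})-\xi^{r-1}G_1(a) & (i_r=0).
\end{cases}\label{eqn:Wave}
\end{align}
To see this, we use Lemma \ref{lem:Rigid}.
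The coefficient of a basis vector whose descent is not $i_r$ is simply multiplied by $\xi$.
The vector $[x_r]$ receives the coefficient $1$.
If $2\leq b<r$ and $i_b=i_r$, then $b\leq r-2$.
In that case $[x_b]$ receives $\xi^{r-b}$ from its predecessor, $-\xi^{r-b-2}$ from itself and $\xi^{r-b-2}$ from $[x_{b+1}]$.
If $i_r=0$, then $a$ and $\overline{a}$ each receive $\xi^{r-3}$ from $[x_2]$, and $a$ receives $-\xi^{r-3}$ from itself.
This proves \eqref{eqn:Wave}.

We show by induction on $l$ that $u_l-\xi^l[e]$ is a sum of terms $fG_r(a)$ with
\begin{align*}
1\leq r\leq l,\qquad r\equiv l\pmod{2n},\qquad \ord f\geq(l-r)/2.
\end{align*}
This is clear for $l=1$.
Consider a term $fG_{r-1}(a)$ of $u_{l-1}$.
We have $i_r=i_l$, so \eqref{eqn:Wave} turns it into the allowed term $fG_r(a)$, together with extra terms if $i_l=0$.
In the latter case $l\equiv 1\pmod{2n}$ and $r\geq 2n+1\geq 5$.
The extra terms are multiples of $G_1(a)$ and $G_1(\overline{a})$, and their coefficients have order at least
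\begin{align*}
(l-r)/2+r-3\geq(l-1)/2.
\end{align*}
When $i_l=0$, the term $\xi^{l-1}[e]$ also contributes $\xi^{l-1}G_1([0])$, which is allowed.
The induction is complete.
In each term, the coefficient of $[s_0]$ has order at least $(l-r)/2+r-1\geq(l-1)/2$, as required.

Suppose now that $W$ has type $\widetilde{A}_3$.
The rigid elements of $\fW$ are the $y_b$ ($b\in\ZZ$), where $y_b=s_0s_1\cdots s_b$ for $b\geq 0$ and $y_b=s_0s_{-1}\cdots s_b$ for $b\leq 0$.
Define $\beta\colon\ZZ\to\ZZ$ by $\beta(4a+i)=2a+i$ for $0\leq i\leq 3$.
We claim that the coefficient of $[y_b]$ in $u_l$ has order at least $\beta(l-1-b)$.

This holds for $l=1$.
Put $j=l-1-b$, and consider the effect of $H_{i_{l+1}}$, where $i_{l+1}\equiv l\pmod 4$.
By Lemma \ref{lem:Rigid}, there are four kinds of contributions, with congruences taken modulo $4$.
\begin{enumerate}
\item $[y_b]$ contributes to itself with the factor $\xi$ if $j\not\equiv 3$, and $-\xi^{-1}$ if $j\equiv 3$.
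Correspondingly, $\beta(j+1)-\beta(j)$ is $1$ or $-1$.
\item If $j\equiv 0$, it contributes to $[y_{b+1}]$ with the factor $1$. The bound required there is $\beta(j)$.
\item If $j\equiv 2$, it contributes to $[y_{b-1}]$ with the factor $1$. The bound required there is $\beta(j+2)=\beta(j)$.
\item If $l\equiv 0$, the term $\xi^l[e]$ contributes $\xi^l[y_0]$, and $l\geq\beta(l)$.
\end{enumerate}
The claim follows by induction.
Taking $b=0$, we obtain $\ord r_{s_0,x_l}\geq\beta(l-1)\geq(l-1)/2$.
\end{proof}

\subsection{Cubic coefficients}

We can now combine the two preceding subsections.

\begin{theorem}\label{thm:Cubic}
Let $W$ be of type $\widetilde{C}_n$ \textup{(}$n\geq 2$\textup{)} or $\widetilde{A}_3$.
For every $j\geq 1$, the coefficient of $v^3$ in $n_{e,c^{2j}s_0}$ is positive.
\end{theorem}

\begin{proof}
Put $x=c^{2j}s_0$.
Then $x=x_l$ with $l\geq 9$.
Taking the coefficient of $N_e$ in $N_x=\sum_y r_{y,x}\uN_y$, and using $n_{e,s_0}=v$, we get
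\begin{align*}
n_{e,x}=-r_{e,x}-vr_{s_0,x}-\sum_{y\in\fW,\ s_0<y<x}r_{y,x}\,n_{e,y}.
\end{align*}
The first two terms on the right are divisible by $v^4$ by Proposition \ref{prop:Inverse}.
For $y>s_0$, we have $\mu(e,y)=0$ by \eqref{eqn:Descent}.
Hence $n_{e,y}\equiv\nu(y)v^2\pmod{v^3}$ for an integer $\nu(y)$, which is non-negative by Fact \ref{fact:Filtration}.
By \eqref{eqn:FirstOrder},
\begin{align*}
n_{e,x}\equiv v^3\sum_{y\in\fW,\ s_0<y<x}\mu(y,x)\nu(y)\pmod{v^4}.
\end{align*}
All the summands are non-negative.
We have $\mu(d,x)=1$ by Proposition \ref{prop:Mu}, and $\ell(d)\leq 6<\ell(x)$, so that $d<x$.
By Corollary \ref{cor:Quadratic}, the summand for $y=d$ equals $1$.
\end{proof}

\begin{example}
In type $\widetilde{C}_2$, the usual recursion gives
\begin{align*}
\uN_{x_8}=N_{x_8}+vN_{x_7}+vN_{01021}+v^2N_{0102}+v^2N_{01}+v^3N_{0},
\end{align*}
and multiplication by $\uH_{s_0}$ yields $n_{e,x_9}=v^3$.
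In type $\widetilde{A}_3$, we have $\mu(d,x_5)=1$ but $n_{e,x_5}=0$.
Here the contribution of $d$ is cancelled by the term $v^2$ of $r_{s_0,x_5}$.
So the cancellation which Proposition \ref{prop:Inverse} excludes for long words does occur for short ones.
\end{example}

\section{Ideals of vertex algebras}

We now apply Theorem \ref{thm:Cubic} to vertex algebras.
Throughout this section, we assume (A), (B) or (C) and keep the notation of Subsection \ref{subsection:Vacuum}.

\subsection{Affine vertex algebra}

Let $\lie{h}$ be a Cartan subalgebra of $\lie{g}$ and $\rho\in\lie{h}^*$ the Weyl vector.
The action of $W$ on weights of level $\kappa$ induces a proper action by affine isometries on the real span of the roots in $\lie{h}^*$.
For $x\in\fW$, the top space of $L(x)$ has highest weight $x\rho-\rho$ and conformal weight
\begin{align}
\Delta(x)=\frac{|x\rho|^2-|\rho|^2}{2\kappa}.\label{eqn:Weight}
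\end{align}

\begin{theorem}\label{thm:Affine}
There are ideals $J\subset I\subset V^k(\lie{g})$ such that
\begin{align*}
I/J\simeq\bigoplus_{j\geq 1}L(c^{2j}s_0).
\end{align*}
The ideal $I$ is not finitely generated, and $V^k(\lie{g})$ is neither noetherian nor artinian.
\end{theorem}

\begin{proof}
By Fact \ref{fact:Filtration} and Theorem \ref{thm:Cubic}, the semisimple module $V^{(3)}/V^{(4)}$ contains $L(c^{2j}s_0)$ for every $j\geq 1$.
These modules are pairwise non-isomorphic, because $\lambda$ is regular.
Choose one copy of each.
Let $I$ be the preimage of their sum, and put $J=V^{(4)}$.
Since $k$ is not critical, $\widehat{\lie{g}}$-submodules are stable under the Sugawara operator $L_{-1}$, and hence they are ideals.
An infinite direct sum of non-zero modules is not finitely generated, and it satisfies neither chain condition.
\end{proof}

\begin{corollary}\label{cor:Quotients}
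There is a family of continuum many ideals $K\subset V^k(\lie{g})$ with the following properties.
\begin{enumerate}
\item No $K$ is finitely generated.
\item The vertex operator algebras $V^k(\lie{g})/K$ are pairwise non-isomorphic.
\item They all have the same Zhu algebra and the same $C_2$-algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eqn:Weight}, $\Delta(c^{2j}s_0)$ tends to infinity with $j$.
Choose an infinite set $\Sigma$ of positive integers on which it is strictly increasing.
For $T\subset\Sigma$, let $I_T\subset I$ be the preimage of $\bigoplus_{j\in T}L(c^{2j}s_0)$.

The Zhu algebra and the $C_2$-algebra of $V^k(\lie{g})/I_T$ are the quotients of $U(\lie{g})$ and $S(\lie{g})$ by the images of $I_T$.
These two rings are noetherian, and $I_\Sigma$ is the union of the $I_T$ with $T$ finite.
Hence there is a finite set $T_0$ such that $I_{T_0}$ and $I_\Sigma$ have the same images in both rings.

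Consider the ideals $I_T$ for all infinite $T$ with $T_0\subset T\subset\Sigma$.
They satisfy 1 and 3.
If $T\neq T'$, let $j$ be the least element of their symmetric difference.
Then $I_T$ and $I_{T'}$ have different dimensions in conformal weight $\Delta(c^{2j}s_0)$.
This proves 2.
\end{proof}

Recall that a module $M$ is \emph{$C_1$-cofinite} if the vectors $a_{(-1)}m$, with $m\in M$ and $a$ of positive weight, span a subspace of finite codimension.
For $V^k(\lie{g})$ this subspace is $z^{-1}\lie{g}[z^{-1}]M$.
So $M$ is $C_1$-cofinite if and only if it is finitely generated.

\begin{corollary}\label{cor:C1}
The quotient map $V^k(\lie{g})\to V^k(\lie{g})/I$ has no kernel in the category of $C_1$-cofinite $V^k(\lie{g})$-modules.
\end{corollary}

\begin{proof}
Suppose that $\iota\colon M\to V^k(\lie{g})$ is a kernel in this category.
The inclusion of any finitely generated submodule of $I$ factors through $\iota$.
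Hence $\iota(M)=I$.
Since $M$ is finitely generated, this contradicts Theorem \ref{thm:Affine}.
\end{proof}

\subsection{Principal $W$-algebra}

Finally, we transport Theorem \ref{thm:Affine} to $W$-algebras.
For $x\in\fW$, let $V(x)$ be the Weyl module of level $k$ with irreducible quotient $L(x)$.
Thus $V(e)=V^k(\lie{g})$.
Let $\rho^\vee$ be the half sum of the positive coroots, regarded as an element of $\lie{h}^*$.

\begin{fact}[{\cite{FKW92, FG10, Ar15}}]\label{fact:DS}
The principal Drinfeld--Sokolov reduction $\DS$ is exact on graded $\widehat{\lie{g}}$-modules of level $k$ that are locally finite over $\lie{g}[z]$, and it commutes with direct limits.
It takes values in modules over $\Walg^k(\lie{g})=\DS(V^k(\lie{g}))$.
The module $\DS(V(x))$ is non-zero, and its lowest conformal weight is
\begin{align*}
\Delta(x)-(x\rho-\rho,\rho^\vee)=\frac{|x\rho-\kappa\rho^\vee|^2-|\rho-\kappa\rho^\vee|^2}{2\kappa}.
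\end{align*}
\end{fact}

The next lemma is a case of the well-known non-vanishing for non-degenerate weights (cf.\ \cite{FKW92}).

\begin{lemma}\label{lem:Nonvanishing}
Assume \textup{(A)} or \textup{(C)}, and $q\geq h$.
Then $\DS(L(x))\neq 0$ for every $x\in\fW$.
\end{lemma}

\begin{proof}
The fundamental alcove of $W$ consists of the strictly dominant $\eta$ with $(\eta,\theta)<p$.
It contains $\rho$.
It also contains $\kappa\rho^\vee$, since $(\kappa\rho^\vee,\theta)=p(h-1)/q<p$.
If $\sigma\in W$ is a reflection and $\sigma y>y$, then $y\rho$ and $\kappa\rho^\vee$ lie strictly on the same side of the wall of $\sigma$.
Hence $|y\rho-\kappa\rho^\vee|$ is a strictly increasing function of $y$ in the Bruhat order.

Let $M$ be the kernel of $V(x)\to L(x)$.
It is the union of an increasing chain of submodules whose successive quotients are highest weight modules.
By the linkage principle \cite{KK79}, each of these is a quotient of some $V(y)$ with $y>x$.
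By Fact \ref{fact:DS}, all conformal weights of $\DS(M)$ are therefore larger than the lowest weight of $\DS(V(x))$.
Thus $\DS(L(x))=\DS(V(x))/\DS(M)$ is non-zero.
\end{proof}

\begin{theorem}\label{thm:Walgebra}
Assume \textup{(A)} or \textup{(C)}, and $q\geq h$.
Then $\Walg^k(\lie{g})$ is neither noetherian nor artinian.
\end{theorem}

\begin{proof}
Take $J\subset I$ as in Theorem \ref{thm:Affine}.
By Fact \ref{fact:DS}, $\DS(J)\subset\DS(I)$ are submodules, and hence ideals, of the conformal vertex algebra $\Walg^k(\lie{g})$.
Their quotient is $\bigoplus_{j\geq 1}\DS(L(c^{2j}s_0))$.
Every summand is non-zero by Lemma \ref{lem:Nonvanishing}, so both chain conditions fail.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar15}
T.~Arakawa.
Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras.
\emph{Int. Math. Res. Not.}, 2015(22):11605--11666, 2015.

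\bibitem{CEO25}
K.~Coulembier, P.~Etingof, and V.~Ostrik.
Tensor ideals of abelian type and quantum groups.
Preprint, 2025.

\bibitem{CY21}
T.~Creutzig and J.~Yang.
Tensor categories of affine Lie algebras beyond admissible levels.
\emph{Math. Ann.}, 380:1991--2040, 2021.

\bibitem{EW14}
B.~Elias and G.~Williamson.
The Hodge theory of Soergel bimodules.
\emph{Ann. of Math.}, 180:1089--1136, 2014.

\bibitem{Fi06}
P.~Fiebig.
The combinatorics of category $\mathcal{O}$ over symmetrizable Kac--Moody algebras.
\emph{Transform. Groups}, 11:29--49, 2006.

\bibitem{FG10}
E.~Frenkel and D.~Gaitsgory.
Weyl modules and opers without monodromy.
In \emph{Arithmetic and geometry around quantization}, Progr. Math. 279, pages 101--121. Birkh\"auser, 2010.

\bibitem{FKW92}
E.~Frenkel, V.~Kac, and M.~Wakimoto.
Characters and fusion rules for $W$-algebras via quantized Drinfeld--Sokolov reduction.
\emph{Comm. Math. Phys.}, 147:295--328, 1992.

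\bibitem{Hu25}
Y.-Z. Huang.
$C_1$-cofiniteness and vertex algebraic tensor category structure.
Preprint, 2025.

\bibitem{KK79}
V.~Kac and D.~Kazhdan.
Structure of representations with highest weight of infinite-dimensional Lie algebras.
\emph{Adv. Math.}, 34:97--108, 1979.

\bibitem{KW88}
V.~Kac and M.~Wakimoto.
Modular invariant representations of infinite-dimensional Lie algebras and superalgebras.
\emph{Proc. Natl. Acad. Sci. USA}, 85:4956--4960, 1988.

\bibitem{KW08}
V.~Kac and M.~Wakimoto.
On rationality of $W$-algebras.
\emph{Transform. Groups}, 13:671--713, 2008.

\bibitem{KT98}
M.~Kashiwara and T.~Tanisaki.
Kazhdan--Lusztig conjecture for symmetrizable Kac--Moody Lie algebras. III. Positive rational case.
\emph{Asian J. Math.}, 2:779--832, 1998.

\bibitem{KL79}
D.~Kazhdan and G.~Lusztig.
Representations of Coxeter groups and Hecke algebras.
\emph{Invent. Math.}, 53:165--184, 1979.

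\bibitem{KL93}
D.~Kazhdan and G.~Lusztig.
Tensor structures arising from affine Lie algebras. I.
\emph{J. Amer. Math. Soc.}, 6:905--947, 1993.

\bibitem{LW22}
N.~Libedinsky and G.~Williamson.
The anti-spherical category.
\emph{Adv. Math.}, 405:108509, 2022.

\bibitem{Lu83}
G.~Lusztig.
Some examples of square integrable representations of semisimple $p$-adic groups.
\emph{Trans. Amer. Math. Soc.}, 277:623--653, 1983.

\bibitem{Lu85}
G.~Lusztig.
Cells in affine Weyl groups.
In \emph{Algebraic groups and related topics}, Adv. Stud. Pure Math. 6, pages 255--287. North-Holland, 1985.

\bibitem{Lu96}
G.~Lusztig.
Nonlocal finiteness of a $W$-graph.
\emph{Represent. Theory}, 1:25--30, 1997.

\bibitem{MY25}
R.~McRae and J.~Yang.
The non-semisimple Kazhdan--Lusztig category for affine $\mathfrak{sl}_2$ at admissible levels.
\emph{Proc. Lond. Math. Soc.}, 130, 2025.

\bibitem{Ri50}
J.~F. Ritt.
\emph{Differential algebra}.
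Amer. Math. Soc. Colloq. Publ. 33, 1950.

\bibitem{SVV14}
P.~Shan, M.~Varagnolo, and E.~Vasserot.
Koszul duality of affine Kac--Moody algebras and cyclotomic rational double affine Hecke algebras.
\emph{Adv. Math.}, 262:370--435, 2014.

\bibitem{So97}
W.~Soergel.
Kazhdan--Lusztig polynomials and a combinatoric for tilting modules.
\emph{Represent. Theory}, 1:83--114, 1997.

\bibitem{St97}
C.~Stroppel.
\emph{Untersuchungen zu den parabolischen Kazhdan--Lusztig-Polynomen f\"ur affine Weyl-Gruppen}.
Diplomarbeit, Universit\"at Freiburg, 1997.

\end{thebibliography}

\end{document}
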